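\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A convex Saint-Venant inequality]{A convex Saint-Venant inequality and the overdetermined torsion problem}
\author{Claude}
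\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every bounded open set can be replaced by a convex set whose torsional rigidity is not smaller and whose weighted volume $\int g^2$ is not larger, for all convex $g\ge0$ at once. Hence the weighted Saint-Venant problem has a convex solution in every dimension and for every value of the constraint. For positive, strictly convex and superlinear $g$, we prove that the torsion problem with the extra condition $|\nabla u|=\tau g$ has exactly two, one or no convex solutions, according as $\tau$ is below, at or above a critical value.
\end{abstract}

\maketitle

\section{Introduction}

Optimal shapes usually solve a boundary value problem with one condition too many. When the data are rotation invariant, symmetrization identifies the optimal shape and reflection identifies the solutions of the overdetermined problem. Without symmetry one asks instead whether the shape is convex and how many solutions there are. We study these questions for the torsion problem.

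For a nonempty bounded open set $\Om\subset\rn$, $N\ge2$, let $u_\Om\in H^1_0(\Om)$ be its stress function, that is the solution of $-\Delta u_\Om=1$, extended by zero. Given $g\ge0$, put
$$
T(\Om)=\int_\Om u_\Om\,dx,\qquad \phi(\Om)=\int_\Om g^2\,dx .
$$
The \emph{weighted Saint-Venant problem} is
\begin{equation}\label{opt}
\max\{T(\Om)\,:\,\Om\text{ bounded and open},\ \phi(\Om)\le V\}.
\end{equation}
Its optimality condition, with a multiplier $\tau>0$, is
\begin{equation}\label{over}
\begin{cases}
-\Delta u=1&\text{in }\Om,\\
u=0&\text{on }\p\Om,\\
|\nabla u|=\tau g(x)&\text{on }\p\Om .
\end{cases}
\end{equation}
We call $\Om$ a \emph{solution} of \eqref{over} if these equations hold for some $u\in C^2(\Om)$ such that $u$ and $\nabla u$ extend continuously to $\overline\Om$.

For constant $g$ the ball solves \eqref{opt}, by P\'olya \cite{Po}, and it is the only smooth connected solution of \eqref{over}, by Serrin \cite{Se}. Bianchini, Henrot and Salani \cite{BHS} considered weights that are homogeneous of degree $\alpha$. Building on \cite{AC,GS}, they proved existence and regularity. They obtained uniqueness for $\alpha>1$, and convexity for $\alpha\ge2$ and quasi-convex $g$. Perturbations of radial data were later studied by Onodera \cite{On}.

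The uniqueness and convexity proofs in \cite{BHS} rest on a comparison principle, which holds when $\alpha>1$ and fails for general convex $g$. Indeed, for radial $g$ the centred ball of radius $R$ is a solution when $\tau g(R)=R/N$, and this equation often has two roots. The smaller ball, like the ball in Serrin's theorem, is a saddle point of $\tau^2\phi-T$.

The same obstacle is familiar in two related problems. In the interior Bernoulli problem, comparison arguments describe the maximal solution and the critical parameter \cite{HS,CT}, but not the unstable solutions of \cite{FR}. Almgren asked whether minimizers of perimeter plus a convex potential at fixed volume are convex. This is known in the plane \cite{M2,DG}, for small volume \cite{FM} and for large volume \cite{BDG}; see \cite{BDG} for the status of the general question.

We prove that for torsion the convexity of $g$ is enough, in every dimension and for every $V$.
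\begin{itemize}
\item Every $\Om$ has a convex competitor, and one competitor serves all convex weights (Theorem \ref{SV}).
\item Problem \eqref{opt} has a convex solution. If $g$ is positive and strictly convex, all solutions are convex. If $\sqrt g$ is strictly convex as well, the solution is unique (Theorem \ref{optthm}).
\item For positive, strictly convex and superlinear $g$, the number of convex solutions of \eqref{over} is two, one or zero, as in the radial case (Theorem \ref{count}).
\end{itemize}
We do not exclude non-convex solutions of \eqref{over} that are not optimal for \eqref{opt}. Homogeneous weights of degree $0<\alpha<1$ are not convex and are not covered.

The main tool is a P\'olya--Szeg\H o inequality for a rearrangement that makes the subgraph of $\sqrt u$ convex and decreases it in the convex order of measures. The proof borrows several ideas. The lower bound for the energy follows the transport proofs of the isoperimetric and Sobolev inequalities \cite{Gr,CNV}. Uniqueness through displacement interpolation goes back to McCann \cite{M1,M2}. Our coupling has the structure of the projections in convex order of Gozlan and Juillet \cite{GJ}; the log-concave projection of \cite{DSS} is a related convexification. The comparison of second derivatives is akin to the one for convex envelopes in \cite{ALL}, and a comparison along a martingale is used for another purpose in \cite{Caf}.

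Section \ref{secopt} contains the statements and the proof of the rearrangement inequality. Section \ref{secbasic} collects basic properties of convex solutions, which are counted in Section \ref{seccount}. In Section \ref{secconv} we treat the optimal sets and show that the convexity of $g$ cannot be replaced by that of a higher power of $g$.

\section{The shape optimization problem}\label{secopt}

Optimal sets are identified when they differ by a null set. We shall often assume that
\begin{equation}\label{G}
g:\rn\to(0,\infty)\ \text{ is strictly convex.}
\end{equation}

\begin{theorem}\label{SV}
For every nonempty bounded open set $\Om$ there is an open convex set $K\subset\conv\Om$ such that
$$
T(K)\ge T(\Om)\qquad\text{and}\qquad\int_K g^2\le\int_\Om g^2
$$
for every lower semicontinuous convex $g:\rn\to[0,\infty]$. If the second inequality is an equality for some $g$ satisfying \eqref{G}, then $\Om=K$ up to a null set.
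\end{theorem}

\begin{theorem}\label{optthm}
Let $g:\rn\to[0,\infty]$ be convex, lower semicontinuous and finite on some ball, with $g(x)\to\infty$ as $|x|\to\infty$. Let $V>0$.
\begin{enumerate}
\item[(i)] Problem \eqref{opt} has a convex solution.
\item[(ii)] If \eqref{G} holds, every optimal set is convex and solves \eqref{over} for some $\tau>0$. It is unique, except possibly for countably many $V$.
\item[(iii)] If moreover $\sqrt g$ is strictly convex, the optimal set is unique for every $V$. Every convex solution $K$ of \eqref{over}, for any $\tau$, is then the optimal set for $V=\phi(K)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{count}
Assume \eqref{G}. For each $\tau>0$, Problem \eqref{over} has at most two convex solutions, and if there are two then one contains the other. If moreover $g(x)/|x|\to\infty$ as $|x|\to\infty$, there is $\Lambda\in(0,\infty)$ such that \eqref{over} has
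\begin{enumerate}
\item[(i)] exactly two convex solutions for $\tau<\Lambda$;
\item[(ii)] exactly one convex solution for $\tau=\Lambda$;
\item[(iii)] no solution, convex or not, for $\tau>\Lambda$.
\end{enumerate}
In cases {\rm(i)} and {\rm(ii)} the largest convex solution contains every solution.
\end{theorem}

\begin{remark}
Take $g=1$ on a convex body and $g=\infty$ outside. Theorem \ref{optthm}(i) then gives a convex maximizer of the torsional rigidity among the subsets of prescribed volume. It also applies to the quasi-convex homogeneous weights of \cite{BHS} for every $\alpha\ge1$, since these are convex.
\end{remark}

All three theorems come from one inequality. Let $\mathcal A$ be the set of nonzero, nonnegative, bounded functions in $H^1(\rn)$ with compact support, and let $\DD(u)=\int|\nabla u|^2$. Recall that for $v\in H^1_0(\Om)$
\begin{equation}\label{var}
\DD(v)-2\int v=\DD(v-u_\Om)-T(\Om),\qquad \Big(\int v\Big)^2\le \DD(v)\,T(\Om).
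\end{equation}
Put $n=N+1$ and write points of $\R^n$ as $X=(x,r)$. Fix $k\in\{0,2\}$, let $\beta=2+k/2$, and let $\mu$ be the measure $r^k\,dx\,dr$ on $\{r>0\}$. With $u\in\mathcal A$ we associate
$$
q=(\beta u)^{1/\beta},\qquad U=\{(x,r):0<r<q(x)\},\qquad\text{so that}\quad \DD(u)=\int q^{k+2}|\nabla q|^2 .
$$
Thus $\mu(U)=\int\sqrt{2u}$ if $k=0$, and $\mu(U)=\int u$ if $k=2$. In the same way $q_j$ and $U_j$ are associated with $u_j$. All sums over $j$ run over $j=0,1$.

\begin{theorem}\label{main}
Let $u_0,u_1\in\mathcal A$ satisfy $\mu(U_0)=\mu(U_1)$, and let $t_0,t_1>0$ with $t_0+t_1=1$. There is $u\in\mathcal A$ such that $K=\{u>0\}$ is open and convex, $q$ is concave in $K$, and
\begin{enumerate}
\item[(a)] $\int_U f\,d\mu\le\sum t_j\int_{U_j}f\,d\mu$ for every convex $f:\R^n\to\R$;
\item[(b)] $K\subset\sum t_j\conv(\supp u_j)$;
\item[(c)] $\DD(u)\le\sum t_j\DD(u_j)$.
\end{enumerate}
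\end{theorem}

Note that $u\in H^1_0(K)$, since $K$ is convex. The proof is given in Section \ref{secproof}.

\begin{corollary}\label{cor}
In Theorem \ref{main}, put $\Om_j=\{u_j>0\}$. Then $\mu(U)=\mu(U_0)$, $\int u=\sum t_j\int u_j$, and
\begin{equation}\label{bottom}
\int_K\gamma^{k+2}\le\sum t_j\int_{\Om_j}\gamma^{k+2}
\end{equation}
for every lower semicontinuous convex $\gamma:\rn\to[0,\infty]$. If equality holds for some finite, positive, strictly convex $\gamma$, then $\Om_0=\Om_1=K$ up to null sets.
\end{corollary}

\begin{proof}
The first two claims follow from (a) with $f=\pm1$ and $f=\pm r$. By monotone approximation it suffices to prove \eqref{bottom} for finite $\gamma$. Apply (a) to $f=(\eta\gamma(x)-r)_+$, multiply by $(k+1)(k+2)\eta^{-k-2}$ and let $\eta\to0^+$.

In the case of equality, apply \eqref{bottom} to $(\gamma+\eta f)_+$, with $f$ convex on $\rn$, and differentiate at $\eta=0^+$. We find that the measure $\gamma^{k+1}1_K$ is dominated in the convex order by $\gamma^{k+1}\sum t_j1_{\Om_j}$. By Strassen's theorem \cite{St}, after normalization these are the laws of the two steps of a martingale. They give the same integral to the strictly convex function $\gamma$, so they coincide.
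\end{proof}

\begin{proof}[Proof of Theorem \ref{SV}]
Take $k=0$ and $u_0=u_1=u_\Om$. Then $\int u=T(\Om)\ge\DD(u)$, so $T(K)\ge T(\Om)$ by \eqref{var}. The remaining claims follow from (b) and from Corollary \ref{cor} with $\gamma=g$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{secproof}

Roughly speaking, $U$ is the set of least moment $\int|x|^2d\mu$ among those obtained by averaging points of $U_0$ and $U_1$. We construct it through the dual of a penalized form of this problem. We then write $\DD(u)$ as the flux of a vector field, and transport this field to $U_0$ and $U_1$.

Multiplying all functions by one constant, we assume $\mu(U_j)=1$. Until the last paragraph we also assume that $q_0,q_1$ are Lipschitz, so that $U_0,U_1$ are open. We fix $\ep\in(0,1)$ and a ball $B=B(0,R)\subset\R^n$ containing $U_0$ and $U_1$.

\subsubsection{The convex set and the coupling}

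Let $\Phi_0,\Phi_1$ be convex and bounded below. For $Y=(y,b)\in\R^n$ set
\begin{equation}\label{psi}
\psi(Y)=\inf\Big\{\sum t_j\Phi_j(W_j)+\frac\ep2|p|^2\,:\,Y=\sum t_jW_j+\ep p\Big\},\qquad
\Psi(Y)=\frac{|y|^2}2+\psi(Y).
\end{equation}
The function $\psi$ is a Moreau envelope, hence convex and $C^{1,1}$. The optimality condition reads:
\begin{equation}\label{fact}
(W_0,W_1,p)\text{ is optimal}\iff p\in\p\Phi_0(W_0)\cap\p\Phi_1(W_1),\quad\text{and then }p=\nabla\psi(Y).
\end{equation}

\begin{lemma}\label{coupling}
There are Lipschitz convex functions $\Phi_0,\Phi_1$ on $\R^n$, bounded below and even in $r$, such that $U=\{\Psi<0\}\cap\{r>0\}$ is bounded and $\mu(U)=1$. Moreover there are random vectors $Y=(y,b)$ and $X_j=(x_j,r_j)$, with laws $\mu|_U$ and $\mu|_{U_j}$, such that almost surely
\begin{equation}\label{mart}
P=(P',\rho):=\nabla\psi(Y)=\nabla\Phi_j(X_j),\qquad Y=\sum t_j\,\EE[X_j\,|\,Y]+\ep P .
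\end{equation}
Finally, $\ep\,\EE|P|^2\le R^2$.
\end{lemma}

\begin{proof}
\emph{Existence.} Let $\hat\mu=\frac12|r|^kdX$ on $\R^n$, and let $\hat\mu_j$ be its restriction to $\{|r|<q_j(x)\}$. We minimize
$$
\mathcal J(\Phi_0,\Phi_1)=\sum t_j\int\Phi_j\,d\hat\mu_j+\int\max\{-\Psi,0\}\,d\hat\mu
$$
among continuous convex functions on $\overline B$, taken to be $+\infty$ outside. Since $\psi$ depends concavely on the pair, $\mathcal J$ is convex. So a minimizing sequence can be taken even in $r$. Adding constants with zero weighted mean, we may assume $\min\Phi_0=\min\Phi_1=a$. Then
$$
a+\frac{(|Y|-R)_+^2}{2\ep}\le\psi(Y)\le a+\frac{(|Y|+R)^2}{2\ep}.
$$
As $\hat\mu$ has infinite mass, the upper bound gives $\mathcal J\to\infty$ when $|a|\to\infty$. Hence $a$ stays bounded. By the lower bound, $\Psi>0$ outside a fixed open ball $B'$. On $\overline{B'}$ we have $|\nabla\psi|\le L$ for a fixed $L$.

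Replace $\Phi_j(X)$ by $\min_{W\in\overline B}\{\Phi_j(W)+L|X-W|\}$. This does not increase $\Phi_j$ and preserves its minimum. By \eqref{fact} it does not change $\psi$ on $\overline{B'}$, whether the new functions are used on $\overline B$ or on all of $\R^n$. Since $\Psi$ is convex and positive on $\p B'$, the second integral in $\mathcal J$ is unchanged. The Arzel\`a--Ascoli theorem gives an even Lipschitz minimizer. We work with it on $\overline B$, and at the end we extend it to $\R^n$ by the formula above.

\emph{First variation.} The set $\{\Psi=0\}$ is null, because $\Psi$ is strictly convex in $y$. Let $\Gamma(Y)$ be the compact set of optimal pairs $(W_0,W_1)$ in \eqref{psi}. Differentiating $\mathcal J(\Phi_0+\theta f_0,\Phi_1+\theta f_1)$ at $\theta=0^+$ gives
\begin{equation}\label{EL}
\int_{\{\Psi<0\}}\ \min_{\Gamma(Y)}\sum t_jf_j(W_j)\,d\hat\mu(Y)\le\sum t_j\int f_j\,d\hat\mu_j .
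\end{equation}
This holds for all continuous convex $f_j$, and also for $f_j=-\Phi_j$. Constant $f_j$ give $\hat\mu(\{\Psi<0\})=1$.

Consider the laws of triples $(Y,W_0,W_1)$ such that $Y$ has law $\hat\mu|_{\{\Psi<0\}}$ and $(W_0,W_1)\in\Gamma(Y)$. They form a compact convex set, and the left side of \eqref{EL} is the minimum of $\EE\sum t_jf_j(W_j)$ over this set. By the minimax theorem, one triple satisfies $\EE f(W_j)\le\int f\,d\hat\mu_j$ for both $j$ and all continuous convex $f$. Strassen's theorem gives $X_j$ with law $\hat\mu_j$ and $\EE[X_j\,|\,Y,W_0,W_1]=W_j$.

The quantity $\sum t_j\Phi_j(W_j)=\psi(Y)-\frac\ep2|\nabla\psi(Y)|^2$ is constant on $\Gamma(Y)$. So \eqref{EL} with $f_j=-\Phi_j$ yields $\EE\Phi_j(W_j)=\EE\Phi_j(X_j)$. Put $P=\nabla\psi(Y)$. The nonnegative variable $\Phi_j(X_j)-\Phi_j(W_j)-P\cdot(X_j-W_j)$ has mean zero. Hence $P\in\p\Phi_j(X_j)$ almost surely, and \eqref{mart} holds.

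\emph{The bound on $P$.} The minimum of $\mathcal J$ equals $-\frac12\EE(|y|^2+\ep|P|^2)$. Let $S$ be the Brenier map \cite{Br} from $\mu|_{U_0}$ to $\mu|_{U_1}$. The image of $\mu|_{U_0}$ under $t_0\,\mathrm{id}+t_1S$ is at most $\mu$. This follows from the change of variables formula of \cite{M1}, because $(r,A)\mapsto r^k\det A$ is log-concave for $r>0$ and positive definite $A$. Let $\bar\mu\le\hat\mu$ be the even symmetrization of this image. By \eqref{psi} with $p=0$,
$$
\mathcal J\ge\sum t_j\int\Phi_j\,d\hat\mu_j-\int\Psi\,d\bar\mu\ge-\frac{R^2}2 .
$$

\emph{Folding.} Replace the last coordinate of each of $Y,X_0,X_1,P$ by its absolute value. The laws become the required ones. By evenness and convexity the gradient relations in \eqref{mart} persist. On $\{\rho\ne0\}$ the four vectors were reflected together, so the second relation persists too. On the event $A=\{\rho=0\}$ it persists in the first $N$ coordinates, and $b\le\sum t_j\EE[r_j|Y]$. It remains to prove that $\EE[b1_A]\ge\sum t_j\EE[r_j1_A]$.

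Up to null sets,
$$
U\cap\{\p_r\psi=0\}=\{0<r\le\ell(x)\},\qquad U_j\cap\{\p_r\Phi_j=0\}=\{0<r\le\ell_j(x)\}.
$$
Here $\ell(x)$ is the largest $r$ with $\psi(x,r)=\psi(x,0)$, for $x$ such that $\Psi(x,0)<0$. Likewise $\ell_j(x)$ is the largest $r\le q_j(x)$ with $\Phi_j(x,r)=\Phi_j(x,0)$. Integration in $r$ gives
$$
\EE[b1_A]=\tfrac{k+1}{k+2}\,\EE[\ell(y)1_A],\qquad \EE[r_j1_A]=\tfrac{k+1}{k+2}\,\EE[\ell_j(x_j)1_A].
$$
On $A$, the vector $P$ is a subgradient of $\Phi_j$ at $(x_j,\ell_j(x_j))$, hence at the conditional mean of this point given $Y$. By \eqref{fact}, $\nabla\psi=P$ at $\big(y,\sum t_j\EE[\ell_j(x_j)|Y]\big)$. Thus $\sum t_j\EE[\ell_j(x_j)|Y]\le\ell(y)$ on $A$, as required.
\end{proof}

\subsubsection{Comparison of the Hessians}

The Hessian of a convex function is understood in the sense of Alexandrov.

\begin{lemma}\label{hess}
Almost surely, as symmetric matrices,
$$
b^2D^2\psi(Y)\le\sum t_j\,\EE\big[r_j^2D^2\Phi_j(X_j)\,\big|\,Y\big]+\ep\rho^2I .
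$$
\end{lemma}

\begin{proof}
Fix $v\in\R^n$ and condition on $Y$. The closed convex set $F_j=\{X:P\in\p\Phi_j(X)\}$ contains $X_j$ almost surely. So it contains $W_j:=\EE[X_j|Y]$. Let $w_j$ be the last coordinate of $W_j$. By \eqref{mart},
$$
Y\pm hbv=\sum t_j(W_j\pm hw_jv)+\ep(P\pm h\rho v).
$$
This decomposition is admissible in \eqref{psi}, and it is optimal for $h=0$ by \eqref{fact}. Hence
$$
b^2D^2\psi(Y)v\cdot v\le\sum t_jQ_j(W_j)+\ep\rho^2|v|^2,
$$
where, for $X=(x,r)$,
$$
Q_j(X)=\limsup_{h\to0}\frac{\Phi_j(X+hrv)+\Phi_j(X-hrv)-2\Phi_j(X)}{h^2}.
$$
The maps $X\mapsto X\pm hrv$ are linear and $\Phi_j$ is affine on $F_j$. So $Q_j:F_j\to[0,\infty]$ is a convex Borel function. In finite dimension Jensen's inequality holds for all such functions. Therefore
$$
Q_j(W_j)\le\EE[Q_j(X_j)|Y]=\EE[r_j^2D^2\Phi_j(X_j)v\cdot v\,|\,Y].
$$
It suffices to let $v$ run through a countable dense set.
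\end{proof}

\subsubsection{The vector field and its transport}

Fix $\delta\in(0,1)$ and let $M=1+\sup_Ub$. For $p=(p',\rho)$ with $s:=\rho+\delta>0$ define
$$
\psi^\circ(p)=\max_{Y\in\overline U}\{p\cdot Y-\psi(Y)\},\qquad
c(p)=\frac{\psi^\circ(p)+\frac12|p'|^2+\delta M}{s}.
$$
With $\omega(Y)=-\Psi(Y)+\delta(M-b)$, which is at least $\delta$ on $\overline U$, we have
$$
c(p)=\max_{Y\in\overline U}\Big\{b+\frac{\frac12|y+p'|^2+\omega(Y)}{s}\Big\}.
$$
So $c$ is positive and convex. If $Y\in\overline U$ and $p=\nabla\psi(Y)$, then $\rho\ge0$ and the maximum is attained at $Y$. Therefore
\begin{equation}\label{Z}
Z(Y):=\frac{Y+(p',0)-c(p)e_n}{s}\in\p c(p).
\end{equation}
The field $Z$ is Lipschitz on $\overline U$. Writing $Z=(z,-\kappa/2)$, we have
\begin{equation}\label{kappa}
z=\frac{y+p'}s,\qquad \kappa=\frac{2(c-b)}s=|z|^2+\frac{2\omega}{s^2}.
\end{equation}
Thus $Z$ takes values in the closed convex set $\mathcal W=\{(z,-\kappa/2):\kappa\ge|z|^2\}$, and the matrix
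$$
G=\begin{pmatrix}I_N&-z\\-z^{\mathsf T}&\kappa\end{pmatrix}
$$
is positive semidefinite. For symmetric $H$ we have $\tr(GH)=\sum_{i\le N}H_{ii}-2HZ\cdot e_n$. In expectations, $s$, $c$, $\kappa$ and $G$ are evaluated at the random point $Y$ and at $p=P$.

\begin{lemma}\label{lower}
For $j=0,1$,
$$
\DD(u_j)\ge\EE\,\frac2s\Big[r_j^2\tr\big(GD^2\Phi_j(X_j)\big)+(2n+2k+2)\,br_j-(n+k)b^2-(k+2)\,cr_j\Big].
$$
\end{lemma}

\begin{proof}
\emph{Approximate fields.} For small $\eta>0$, mollify $\psi$ at scale $\eta^2$ with a radial kernel and add $\frac12\eta b^2+\frac12\eta^2|y|^2$. The result $\psi_\eta$ is smooth, even in $b$ and uniformly convex, and
\begin{equation}\label{eta}
\nabla\psi_\eta=\nabla\psi+\eta be_n+O(\eta^2)\quad\text{on }U .
\end{equation}
The unequal scales serve to select a monotone limit, as in \cite{CGS}. Define $\psi_\eta^\circ$ and $c_\eta$ as above, with the same $U$. For small $\eta$ both are convex and $C^1$, with gradients in $\overline U$ and $\mathcal W$ respectively. They are smooth on the open set $O=\nabla\psi_\eta(U)\subset\{\rho>0\}$, where $\nabla\psi_\eta^\circ=(\nabla\psi_\eta)^{-1}$.

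By Brenier's theorem there is a convex function $\Theta$ on $\R^n$, with gradient in $\overline{\conv O}$, such that $\nabla\Theta$ maps $\mu|_{U_j}$ to the image of $\mu|_U$ under $\nabla\psi_\eta$. Put
$$
S_\eta=\nabla\psi_\eta^\circ(\nabla\Theta),\qquad Z_\eta=\nabla c_\eta(\nabla\Theta).
$$
These fields are bounded on $\R^n$, uniformly in $\eta$. The first maps $\mu|_{U_j}$ to $\mu|_U$, and $Z_\eta=Z(S_\eta)+o(1)$ uniformly on $U_j$.

For $F=\psi_\eta^\circ$ and $F=c_\eta$ we have, in the sense of distributions on $\R^n$,
$$
\dv\big(\nabla F(\nabla\Theta)\big)\ge1_{U_j}\tr\big(D^2F(\nabla\Theta)D^2\Theta\big)\ge0 .
$$
To see this, mollify $F$ and $\Theta$ and apply Fatou's lemma; the trace of a product of two positive semidefinite matrices is nonnegative. Let $b_\eta=S_\eta\cdot e_n$. The Jacobian equation \cite{M1} gives $\det(D^2\psi_\eta^\circ(\nabla\Theta)D^2\Theta)=(r/b_\eta)^k$ a.e.\ in $U_j$. By the arithmetic--geometric mean inequality and the convexity of $r\mapsto r^{2+k/n}$,
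\begin{equation}\label{amgm}
r^2\dv S_\eta\ge n\,r^{2+k/n}b_\eta^{-k/n}\ge(2n+k)rb_\eta-(n+k)b_\eta^2\quad\text{in }U_j .
\end{equation}

Along a sequence $\eta\to0$, the fields $S_\eta$ and $Z_\eta$ converge weakly$^*$ to fields $\bar S$ and $\bar Z$. Their divergences are nonnegative measures, and $\bar Z\in\mathcal W$ a.e. The images $\pi_\eta$ of $\mu|_{U_j}$ under $(\mathrm{id},S_\eta)$ converge to a coupling $\pi$ of $\mu|_{U_j}$ and $\mu|_U$. In $U_j$ we have $\bar S=\EE_\pi[Y|X]$ and $\bar Z=\EE_\pi[Z(Y)|X]$, and \eqref{amgm} gives
\begin{equation}\label{divS}
r^2\dv\bar S\ge\EE_\pi\big[(2n+k)rb-(n+k)b^2\,\big|\,X\big].
\end{equation}

\emph{The limit coupling.} Let $\Sigma$ be the set of couplings concentrated on $\{\nabla\Phi_j(X)=\nabla\psi(Y)\}$. It contains the law $\pi'$ of $(X_j,Y)$. By Fenchel's inequality, $\Sigma$ is the set of couplings that maximize $\int X\cdot\nabla\psi(Y)$. Likewise $\pi_\eta$ maximizes $\int X\cdot\nabla\psi_\eta(Y)$. Compare $\pi_\eta$ with an element of $\Sigma$ and use \eqref{eta}. At order zero we get $\pi\in\Sigma$, and at order $\eta$ we get that $\pi$ maximizes $\int rb$ over $\Sigma$.

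Under any coupling in $\Sigma$, the number $s\ge\delta$ is a function of $X$ alone and also of $Y$ alone. Hence $\pi+\frac\delta s(\pi'-\pi)\in\Sigma$. It follows that
\begin{equation}\label{corr}
\int\frac{rb}s\,d\pi\ge\EE\,\frac{r_jb}s,\qquad\text{while}\qquad\int\frac{b^2}s\,d\pi=\EE\,\frac{b^2}s .
\end{equation}

\emph{The divergence of $\bar Z$.} By \eqref{Z}, a.e.\ in $U_j$,
\begin{equation}\label{sZ}
s\bar Z=\bar S+(\nabla_x\Phi_j,0)-c(\nabla\Phi_j)e_n,\qquad s=\p_r\Phi_j+\delta,\qquad \bar Z\in\p c(\nabla\Phi_j).
\end{equation}
The functions $\nabla\Phi_j$ and $c(\nabla\Phi_j)$ have bounded variation. So they are a.e.\ differentiable in the $L^1$ sense, and their differentials are the densities of their derivatives \cite[Theorem 3.83]{AFP}. Let $X$ be such a point, at which $\Phi_j$ is twice differentiable. For $\zeta\in\p c(\nabla\Phi_j(X))$ the function $c(\nabla\Phi_j)-\zeta\cdot\nabla\Phi_j$ is minimal at $X$. Hence
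\begin{equation}\label{anysub}
\nabla[c(\nabla\Phi_j)](X)=D^2\Phi_j(X)\,\zeta\qquad\text{for every }\zeta\in\p c(\nabla\Phi_j(X)).
\end{equation}

Let $\dv^a$ denote the density of the absolutely continuous part of a divergence. Test the first identity in \eqref{sZ} with the gradient of a mollifier centred at $X$, and let its radius $h$ tend to zero. Since $\bar Z$ is bounded and $s$ differs from its first order expansion by $o(h)$ in the mean, for a.e.\ $X$ we obtain
$$
s\dv^a\bar Z+D^2\Phi_j\bar Z\cdot e_n=\dv^a\bar S+\Delta_x\Phi_j-D^2\Phi_j\bar Z\cdot e_n .
$$
At $X=X_j$, both $\bar Z(X_j)$ and $Z(Y)$ belong to $\p c(P)$. By \eqref{anysub} we conclude that almost surely
\begin{equation}\label{divZ}
s\dv^a\bar Z(X_j)=\dv^a\bar S(X_j)+\tr\big(GD^2\Phi_j(X_j)\big).
\end{equation}

\emph{Integration.} For $(z,-\kappa/2)\in\mathcal W$ we have $-2z\cdot\nabla q_j-\kappa\le|\nabla q_j|^2$. Test $\dv(2r^{k+2}\bar Z)$ in $U_j$ with $\min\{1,\,r/h,\,(q_j-r)/h\}$ and let $h\to0$. The contribution near $r=0$ vanishes, and the one near the graph is at most $\int q_j^{k+2}|\nabla q_j|^2$. Since the singular part of $\dv\bar Z$ is nonnegative,
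$$
\DD(u_j)\ge\int_{U_j}\big[2r^2\dv^a\bar Z+2(k+2)\,r\,\bar Z\cdot e_n\big]\,d\mu .
$$
Now insert \eqref{divZ}, \eqref{divS} and $s\bar Z\cdot e_n=\EE_\pi[b|X]-c$, and use \eqref{corr}.
\end{proof}

\subsubsection{Conclusion}

The computation that gave \eqref{divZ} also gives $s\dv Z=n+\tr(GD^2\psi)$ a.e.\ in $U$. Therefore
$$
I_\delta:=\int_U\dv(2b^{k+2}Z)\,dY=\EE\,\frac2s\Big[b^2\tr(GD^2\psi)+(n+k+2)b^2-(k+2)cb\Big].
$$
Add the inequalities of Lemma \ref{lower} with weights $t_j$. We use $\sum t_j\EE[r_j|Y]=b-\ep\rho$, Lemma \ref{hess}, $G\ge0$ and $\tr G=N+\kappa$. This gives
$$
\sum t_j\DD(u_j)\ge I_\delta-2\ep\,\EE\,\frac\rho s\Big[N\rho+\rho\kappa-(k+2)c+(2n+2k+2)b\Big].
$$
By \eqref{kappa}, $\rho\kappa\le2c$. Moreover $0\le\rho\le s$, $\ep\,\EE|P|\le R\sqrt\ep$ and $\EE b\le2R$. Hence
$$
I_\delta\le\sum t_j\DD(u_j)+C\sqrt\ep,\qquad C=C(N,R).
$$

On $\mathcal S=\p U\cap\{b>0\}$ we have $\Psi=0$, and $\nabla\Psi=(y+p',\rho)$ is bounded away from zero. By \eqref{kappa},
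$$
2Z\cdot\nabla\Psi\ge\frac{|y+p'|^2}{\rho+\delta}-\frac{2M\delta\rho}{(\rho+\delta)^2}\quad\text{on }\mathcal S .
$$
The last term is bounded and tends to zero pointwise as $\delta\to0$. Let $(\nu',\nu_n)$ be the outer unit normal of $U$. The divergence theorem and monotone convergence yield
\begin{equation}\label{epsineq}
\int_{\mathcal S}b^{k+2}\frac{|\nu'|^2}{\nu_n}\,d\HH^N\le\sum t_j\DD(u_j)+C\sqrt\ep .
\end{equation}
Now $U$ is the subgraph of a concave function $q$ on the convex set $\{\Psi(\cdot,0)<0\}$. By \eqref{epsineq} the vertical part of $\mathcal S$ is $\HH^N$-null, so $q$ has zero trace. Thus $u=q^\beta/\beta$ belongs to $\mathcal A$, and the left side of \eqref{epsineq} is $\DD(u)$.

Finally let $u_0,u_1\in\mathcal A$ be arbitrary. Mollify $u_j$ at scale $\ep$ to get $v_j$, and put $q_j^\ep=a_j^\ep\big((\beta v_j)^{1/\beta}-\ep\big)_+$. The constants $a_j^\ep\to1$ are chosen so that the subgraphs have measure one. These functions are Lipschitz and uniformly bounded. They converge to $q_j$ in $L^1$, and their energies are at most $\DD(u_j)+o(1)$.

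Let $U^\ep$ be the convex set constructed from them. By \eqref{mart} and $\EE|\ep P|\to0$, the mass of $U^\ep$ concentrates on a bounded convex set that projects into $\sum t_j\conv(\supp u_j)$. Being convex and of measure one, the sets $U^\ep$ are therefore uniformly bounded. A subsequence converges in the Hausdorff sense to a convex subgraph $U$ with $\mu(U)=1$, and (b) holds. Property (a) follows from \eqref{mart} and Jensen's inequality. Property (c) follows from \eqref{epsineq} and the lower semicontinuity of $\DD$. \qed

\section{Basic properties}\label{secbasic}

In this section $g$ satisfies \eqref{G} and $\tau>0$. For $u\in\mathcal A$ set
$$
E(u)=\DD(u)-2\int u+\tau^2\phi(\{u>0\}),\qquad \sigma(u)=\int\sqrt{2u}.
$$
Thus $E(u_\Om)=\tau^2\phi(\Om)-T(\Om)$. If $0\le w\in H^1_0(\Om)$ and $A=\Om\cap\{w=0\}$, then \eqref{var} gives
\begin{equation}\label{inner}
E(w)-E(u_\Om)=\DD(w-u_\Om)-\tau^2\phi(A)\ge\int_A\big(|\nabla u_\Om|^2-\tau^2g^2\big).
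\end{equation}

We recall some facts from \cite{CF}. Let $K$ be bounded, open and convex, with support function $h_K$ and outer normal $\nu$. Then $u_K$ is Lipschitz, and $\nabla u_K$ has a non-tangential limit $-|\nabla u_K|\nu$ a.e.\ on $\p K$. For a continuous function $h$ on the unit sphere write $[h]=\{x:x\cdot e<h(e)\text{ for all }e\}$. If $0\in K$ and $f$ is continuous on the sphere, then
\begin{equation}\label{had}
\frac d{ds}\Big|_{0}T([h_K+sf])=\int_{\p K}f(\nu)|\nabla u_K|^2,\qquad
\frac d{ds}\Big|_{0}\phi([h_K+sf])=\int_{\p K}f(\nu)g^2 .
\end{equation}
The first formula is proved in \cite{CF}. The second follows in polar coordinates. Indeed, the radial function of $[h_K+sf]$ in the direction $\theta$ is the minimum of $(h_K+sf)(e)/(e\cdot\theta)$ over $e\cdot\theta>0$, and at $s=0$ the minimizer is unique for a.e.\ $\theta$.

If $\xi$ is a smooth vector field and $u_s=u_K\circ(\mathrm{id}+s\xi)^{-1}$, Rellich's identity gives
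\begin{equation}\label{rellich}
\frac d{ds}\Big|_{0}\Big(2\int u_s-\DD(u_s)\Big)=\int_{\p K}|\nabla u_K|^2\xi\cdot\nu,\qquad
\frac d{ds}\Big|_{0}\phi(\{u_s>0\})=\int_{\p K}g^2\xi\cdot\nu .
\end{equation}

\begin{lemma}\label{reg}
If $K$ is bounded, open and convex and $|\nabla u_K|=\tau g$ a.e.\ on $\p K$, then $\p K$ is $C^1$ and $K$ is a solution of \eqref{over}.
\end{lemma}

\begin{proof}
In $\rn$ we have $\Delta u_K=-1_K+\tau g\,\HH^{N-1}|_{\p K}$. Let $x_i\to x_0$ on $\p K$ and $d_i\to0$. Along a subsequence, $(K-x_i)/d_i$ converges locally to a convex set $C$ with nonempty interior. Also $u_K(x_i+d_i\,\cdot)/d_i$ converges to a Lipschitz function $v\ge0$. It vanishes outside $C$ and satisfies $\Delta v=\tau g(x_0)\HH^{N-1}|_{\p C}$, so $v\not\equiv0$.

For $x_i=x_0$, the set $C$ is the tangent cone. By the Phragm\'en--Lindel\"of principle it cannot lie in a wedge of opening less than $\pi$. So it is a half-space, and $\p K$ is $C^1$. Consequently every limit $C$ equals $\{x\cdot\nu(x_0)<0\}$, and $v=\tau g(x_0)(-x\cdot\nu(x_0))_+$.

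Given $y_i\to x_0$ in $K$, take for $x_i$ a nearest boundary point and $d_i=|y_i-x_i|$. Interior estimates give $\nabla u_K(y_i)\to-\tau g(x_0)\nu(x_0)$.
\end{proof}

Next we show that a convex solution, stable or not, is a global minimizer under one constraint.

\begin{proposition}\label{minimal}
Let $K$ be a convex solution of \eqref{over} and let $w\in\mathcal A$. Then $E(w)\ge E(u_K)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\sigma(w)=\sigma(u_K)$;
\item[(ii)] $\int w=\int u_K$ and $\sqrt g$ is convex.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $k=0$ in case (i) and $k=2$ in case (ii). Let $w_t$ be given by Theorem \ref{main} for $u_K$ and $w$, with weights $1-t$ and $t$. By Corollary \ref{cor}, with $\gamma=g$ or $\gamma=\sqrt g$,
$$
E(w_t)\le(1-t)E(u_K)+tE(w).
$$
So it suffices to show that $E(w_t)\ge E(u_K)+o(t)$ as $t\to0^+$.

Assume $0\in K$. By (b) the convex set $\{w_t>0\}$ lies in $L_t=(1+Ct)K$ for some $C$. By \eqref{var} and (c),
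$$
\DD(w_t-u_{L_t})=\DD(w_t)-2\int w_t+T(L_t)=O(t).
$$
Hence $w_t\to u_K$ in $H^1$. By convexity, $\{w_t>0\}$ contains any given compact subset of $K$ for small $t$. On $A_t=L_t\cap\{w_t=0\}$ we therefore have $|\nabla u_{L_t}|^2=\tau^2g^2+o(1)$ uniformly. Since $\int_{A_t}|\nabla u_{L_t}|^2\le\DD(w_t-u_{L_t})$, it follows that $|A_t|=O(t)$. Now \eqref{inner} gives $E(w_t)\ge E(u_{L_t})+o(t)$. Finally $E(u_{L_t})=E(u_K)+o(t)$ by \eqref{had}.
\end{proof}

The next argument uses Minkowski combinations of solutions, as in \cite{CT}. The direction of the variation is the analogue of the two-point function of \cite{DG,BDG}.

\begin{proposition}\label{path}
Let $K_0,K_1$ be convex solutions of \eqref{over} with $K_1\not\subset K_0$. There is a continuous nondecreasing family of convex sets $L_t$, for small $|t|$, such that $L_0=K_0$ and $E(u_{L_t})<E(u_{K_0})$ for $t\ne0$.
\end{proposition}

\begin{proof}
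Let $A_0,A_1,A$ be bounded open convex sets with $(1-\theta)A_0+\theta A_1\subset A$, where $0<\theta<1$. Borell's inequality \cite{Bo,Co} states that
$$
\sqrt{u_A((1-\theta)y_0+\theta y_1)}\ge(1-\theta)\sqrt{u_{A_0}(y_0)}+\theta\sqrt{u_{A_1}(y_1)},\qquad y_j\in\overline{A_j}.
$$
Suppose that $x_j\in\p A_j$ and $x=(1-\theta)x_0+\theta x_1\in\p A$ have the same unique normal $\nu$. Suppose also that the boundary gradients exist at these points, and call their moduli $a_j$ and $a$. Taking $y_j=x_j-sa_j\nu$ and letting $s\to0^+$, we get
\begin{equation}\label{grad}
a\ge(1-\theta)a_0+\theta a_1 .
\end{equation}

Assume $0\in K_0$. Put $f=(h_{K_1}-h_{K_0})_+\not\equiv0$ and $L_t=[h_{K_0}+tf]$. For $t>0$ we have $L_t=(1-t)K_0+t\conv(K_0\cup K_1)$. For either sign of $t$, $L_t\ne K_0$. The functions $T(L_t)$ and $\phi(L_t)$ are Lipschitz, by comparison with dilations. Moreover $[h_{L_t}+sf]\subset L_{t+s}$, with equality for $s=0$. Thus \eqref{had} gives the derivatives of both functions wherever they exist, and for a.e.\ $t$
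\begin{equation}\label{der}
\frac d{dt}E(u_{L_t})=\int_{\p L_t}f(\nu)\big(\tau^2g^2-|\nabla u_{L_t}|^2\big).
\end{equation}

Consider $x\in\p L_t$ where the normal $\nu$ and the gradient exist and $f(\nu)>0$. Then $x\cdot\nu=(1-t)h_{K_0}(\nu)+th_{K_1}(\nu)$. If $t>0$, we have $x=(1-t)x_0+tx_1$ with distinct points $x_j\in\p K_j$ of normal $\nu$. By \eqref{grad} and \eqref{G},
$$
|\nabla u_{L_t}(x)|\ge(1-t)\tau g(x_0)+t\tau g(x_1)>\tau g(x).
$$
If $t=-s<0$, then $L_t+sK_1\subset(1+s)K_0$. Choose $x_1\in\p K_1$ with normal $\nu$. Then $x_1\ne x$, and $x_0=(x+sx_1)/(1+s)$ lies on $\p K_0$ with normal $\nu$. By \eqref{grad} and \eqref{G},
$$
|\nabla u_{L_t}(x)|\le(1+s)\tau g(x_0)-s\tau g(x_1)<\tau g(x).
$$
Integrate \eqref{der} from $0$ to $t$. The result is strictly negative, since otherwise $f(\nu)$ would vanish a.e.\ along the path and we would have $\phi(L_t)=\phi(K_0)$.
\end{proof}

\section{The number of convex solutions}\label{seccount}

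We shall use the following compactness property. If $g\to\infty$ at infinity, a sequence of convex sets with $\phi$ bounded above and $T$ bounded away from zero has a subsequence converging to a bounded open convex set. Indeed the volumes are bounded. If $K$ lies in a slab of width $d$, then $T(K)\le d^2|K|/8$. So the inradii are bounded below, the diameters are bounded above, and the sets cannot escape to infinity.

In the next two lemmas we assume \eqref{G} and $g(x)/|x|\to\infty$. For $\sigma>0$ define
$$
e(\sigma)=e_\tau(\sigma)=\inf\{E(u):u\in\mathcal A,\ \sigma(u)=\sigma\}.
$$

\begin{lemma}\label{profile}
The following properties hold.
\begin{enumerate}
\item[(i)] The infimum is attained. All minimizers have the same positivity set $K_\sigma$, which is convex and depends continuously on $(\tau,\sigma)$.
\item[(ii)] The derivative $e'(\sigma)$ exists and is continuous in $(\tau,\sigma)$. The map $K\mapsto\sigma(u_K)$ is a bijection from the convex solutions of \eqref{over} to the zeros of $e'$, with inverse $\sigma\mapsto K_\sigma$.
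\item[(iii)] As $\sigma\to0$ we have $|K_\sigma|\to0$, and $e(\sigma)\to0$ through positive values. As $\sigma\to\infty$ we have $e(\sigma)/\sigma\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Theorem \ref{main} and Corollary \ref{cor} with $k=0$, we may minimize among functions $u$ such that $\sqrt u$ is concave on an open convex set $K=\{u>0\}$. From $N\int u_K=-\int x\cdot\nabla u_K$ we get $T(K)\le\int_K|x|^2$. By superlinearity, $T(K)\le\eta\,\phi(K)+C_\eta$ for every $\eta>0$. Together with \eqref{var} and the Cauchy--Schwarz inequality this gives
\begin{equation}\label{coerc}
E(u)\ge\tfrac12\DD(u)+\tfrac12\tau^2\phi(K)-C,\qquad \sigma(u)^2\le2|K|\sqrt{\DD(u)T(K)} ,
\end{equation}
locally uniformly in $\tau$. Along a minimizing sequence $\DD$ and $\phi$ are therefore bounded, and $T$ is bounded away from zero. The compactness property yields a minimizer of the same type.

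Apply Theorem \ref{main} to any two minimizers. Equality must hold in \eqref{bottom} for $\gamma=g$, so they have the same positivity set $K_\sigma$. They also have the same values of $\DD=\DD(u)$ and $m=\int u$. Indeed $\DD-2m=e(\sigma)-\tau^2\phi(K_\sigma)$, and the competitors $s^{-2N}u(x/s)$ give
$$
(3N+2)\DD-2Nm=\tau^2\frac d{ds}\Big|_{s=1}\phi(sK_\sigma).
$$
These two linear equations are independent. Constant multiples of a minimizer show that $e$ is upper semicontinuous in $(\tau,\sigma)$. Compactness and uniqueness then show that $K_\sigma$, $m$, $e$ and $\DD$ are continuous.

(ii) For a minimizer $u$ at level $\sigma$,
$$
e(s\sigma)\le E(s^2u)=e(\sigma)+(s^4-1)\DD-2(s^2-1)m.
$$
Exchanging the roles of the two levels and using continuity, we get $e'(\sigma)=4(\DD-m)/\sigma$.

If $K$ is a convex solution, then $u_K$ is a minimizer by Proposition \ref{minimal}(i), and it has $\DD=m$. Conversely, let $e'(\sigma)=0$ and let $u$ be a minimizer with concave square root. Since $E(w)\ge e(\sigma(w))$ for all $w$, the first variation of $E$ at $u$ vanishes. Variations $u+s\zeta$ with $\zeta\in C_c^\infty(K_\sigma)$ give $u=u_{K_\sigma}$. Then \eqref{rellich} gives $|\nabla u|=\tau g$ a.e.\ on $\p K_\sigma$, and Lemma \ref{reg} applies.

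(iii) The competitors $d\,w(x/d)$, with $w$ fixed and $d\to0$, show that $\limsup_{\sigma\to0}e(\sigma)\le0$. By \eqref{coerc} and the Poincar\'e inequality the minimizers are then bounded in $L^2$. So
$$
m\le\Big(\int\sqrt u\Big)^{2/3}\Big(\int u^2\Big)^{1/3}\to0.
$$
Hence $\DD+\tau^2\phi(K_\sigma)=e+2m\to0$. For small $\sigma$, the Saint-Venant inequality gives $e\ge\tau^2(\min g)^2|K_\sigma|-C|K_\sigma|^{1+2/N}>0$.

At infinity, \eqref{coerc} bounds $\DD$, $\phi(K_\sigma)$ and $|K_\sigma|$ by $C(e+C)$. Hence
$$
\sigma^2\le C(e+C)^{3/2}\big(\eta(e+C)+C_\eta\big)^{1/2}
$$
for every $\eta>0$, which gives $e/\sigma\to\infty$.
\end{proof}

\begin{lemma}\label{slide}
Let $\Om$ be any solution of \eqref{over} with parameter $\tau'>\tau$. If $e_\tau$ is nondecreasing on $[\sigma_*,\infty)$, then $\Om\subset K_\sigma$ for all $\sigma\ge\sigma_*$.
\end{lemma}

\begin{proof}
The set $I=\{\sigma\ge\sigma_*:\Om\subset K_\sigma\}$ is closed. If $\sigma\ge\sigma_*$ is not in $I$, the convex set $K_\sigma$ is disjoint from some unit ball whose closure meets $\Om$. Adding to the minimizer a fixed bump supported in this ball gives $e(\sigma+1)\le e(\sigma)+C$. By Lemma \ref{profile}(iii) this cannot hold for all large $\sigma$. So $I$ is not empty.

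It remains to show that $I$ is relatively open. Let $\sigma\ge\sigma_*$ be close to a point of $I$. Then $A=\Om\setminus K_\sigma$ lies close to $\p\Om$, so $|\nabla u_\Om|>\tau g$ on $A$. Let $u$ be a minimizer at level $\sigma$. Since $e$ is nondecreasing, $E(\max\{u,u_\Om\})\ge E(u)$. The energies of the maximum and of the minimum add up to $E(u)+E(u_\Om)$. Hence $E(\min\{u,u_\Om\})\le E(u_\Om)$, and \eqref{inner} gives $|A|=0$. As $\Om$ is open and $K_\sigma$ is open and convex, $\sigma\in I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
For the first assertion we may assume that $g$ is superlinear. Indeed, adding to $g$ the squared distance from a large ball preserves any given finite family of solutions.

If $K_0,K_1$ are convex solutions and $K_1\not\subset K_0$, Proposition \ref{path} shows that $\sigma(u_{K_0})$ is a strict local maximum point of $e$. In particular, every zero of $e'$ that is smaller than another zero is a strict local maximum point. Let $\sigma_0<\sigma_1$ be zeros. If $\sigma_1$ were a strict local maximum point too, $e$ would have a local minimum point in $(\sigma_0,\sigma_1)$, which is impossible by the previous sentence. Hence $e'$ has no zero beyond $\sigma_1$, and $K_{\sigma_0}\subset K_{\sigma_1}$. This proves the first assertion.

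Now let $g$ be superlinear. By Lemma \ref{profile}(iii), if $e'$ is negative somewhere, then it has two zeros. This happens for small $\tau$, since the stress function of the unit ball then has negative energy. So the supremum $\Lambda$ of the parameters for which \eqref{over} has a solution, convex or not, is positive.

Let $\tau<\Lambda$. Since $|K_\sigma|\to0$ as $\sigma\to0$, Lemma \ref{slide} shows that $e_\tau$ is not nondecreasing. This proves (i), and (iii) holds by definition.

Let $K$ be a convex solution and let $x\in\p K$ be farthest from the origin. Comparison with the ball $B(0,|x|)$ gives $\tau g(x)\le|x|/N$. So $\Lambda<\infty$, and $K$ stays in a fixed ball while $\tau$ stays away from zero. Also $|K|=\tau\int_{\p K}g$, so the inradius of $K$ is at least $|K|/\HH^{N-1}(\p K)\ge\tau\min g$. Hence the zeros of $e_\tau'$ stay in a compact subset of $(0,\infty)$ as $\tau$ increases to some $\tau'\le\Lambda$. Along a subsequence, the larger convex solutions thus converge to a convex solution for $\tau'$. Since $e_\tau$ increases beyond its larger critical point, Lemma \ref{slide} shows that this limit contains every solution for $\tau'$.

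This proves the last assertion and the existence in (ii). If there were two convex solutions for $\tau=\Lambda$, then $e_\Lambda$ would have a strict local maximum, and $e_\Lambda'$ would be negative somewhere. The same would hold for some $\tau>\Lambda$, contradicting (iii).
\end{proof}

\section{Convexity and uniqueness of the optimal set}\label{secconv}

\begin{proof}[Proof of Theorem \ref{optthm}]
(i) By Theorem \ref{SV} there is a maximizing sequence of convex sets. We conclude by the compactness property of Section \ref{seccount}, the continuity of $T$ on convex sets and Fatou's lemma.

(ii) Let $\Om$ be optimal and let $K$ be given by Theorem \ref{SV}. Then $K$ is optimal, and $\phi(K)=V$, since otherwise we could dilate it. So $\phi(K)=\phi(\Om)$, and $\Om=K$.

In \eqref{rellich}, the first linear functional of $\xi$ is nonpositive whenever the second is negative, by optimality. Hence the first is $\tau^2$ times the second for some $\tau\ge0$. Since $\int_{\p K}|\nabla u_K|=|K|$, we have $\tau>0$. By Lemma \ref{reg}, $K$ solves \eqref{over}.

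Two optimal sets with the same $\tau$ are nested by Theorem \ref{count}, hence equal. Let $\mathcal T(V)$ be the maximum in \eqref{opt}. Dilations of $K$ about an interior point give $\mathcal T(V+h)\ge\mathcal T(V)+\tau^2h+o(h)$. So if two different multipliers occur at $V$, the lower right derivative of $\mathcal T$ at $V$ exceeds its upper left derivative. For any real function this happens at no more than countably many points.

(iii) Let $K_0,K_1$ be optimal. Their stress functions have the same integral, so Theorem \ref{main} applies with $k=2$. By \eqref{var} and Corollary \ref{cor} with $\gamma=\sqrt g$, the resulting set $K$ is optimal. Then $\phi(K)=V$, equality holds in \eqref{bottom}, and $K_0=K_1$.

Finally let $K$ be a convex solution and let $\phi(\Om)\le\phi(K)$. Proposition \ref{minimal}(ii) with $w=T(K)u_\Om/T(\Om)$ gives
$$
\frac{T(K)^2}{T(\Om)}+\tau^2\phi(\Om)\ge T(K)+\tau^2\phi(K).
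$$
Hence $T(\Om)\le T(K)$.
\end{proof}

Since the density in \eqref{opt} is $g^2$, one might expect the convexity of $g^2$ to suffice. It does not, and the exponent in our hypothesis is optimal.

\begin{proposition}
For every $N\ge2$ and $p>1$ there are $V>0$ and $g:\rn\to[1,\infty]$, finite exactly on a convex body, such that $g^p$ is convex and lower semicontinuous and no convex set solves \eqref{opt}.
\end{proposition}

\begin{proof}
Let $\gamma^p$ be the affine function with $\gamma(1)=1$ and $\gamma(2)=2$. Then $\gamma$ is strictly concave on $[1,2]$. For $\theta<1$ close to $1$, the set $I=\{t\in(1,2):t>\theta\gamma(t)\}$ consists of two intervals at positive distance. Write $x=(t,x')$, and let
$$
Q=\{1<t<2,\ |x'|<\ep t\},\qquad \Om=Q\cap\{t\in I\}.
$$
Put $g=\gamma(t)$ on $\overline Q$, $g=\infty$ elsewhere, and $V=\phi(\Om)$. Let $c_N$ be the torsional rigidity of the unit ball of $\R^{N-1}$. The test functions $\chi(t)(\ep^2t^2-|x'|^2)/(2N-2)$, with $\chi\in C_c^\infty(I)$, give
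$$
T(\Om)\ge c_N\ep^{N+1}\Big(\int_It^{N+1}dt-o(1)\Big)\qquad\text{as }\ep\to0 .
$$

Let $K$ be convex with $\phi(K)\le V$, so that $K\subset Q$. Let $\ep a(t)$ be the radius of the ball with the same volume as the section of $K$ at $t$. Then $0\le a(t)\le t$. By the Brunn--Minkowski inequality, $a$ is concave on an interval and zero outside it. The Saint-Venant inequality on the sections and the constraint give
$$
\frac{T(K)}{c_N\ep^{N+1}}\le\int_1^2a^{N+1}\le\int_1^2a^{N-1}(a^2-\theta^2\gamma^2)+\theta^2\int_I\gamma^2t^{N-1}.
$$
Among all functions with $0\le a\le t$, the right side has the maximum value $\int_It^{N+1}$, attained only at $a=t1_I$. The profiles of the type just described form a compact subset of $L^1(1,2)$, which is independent of $\ep$ and does not contain $t1_I$. Hence for small $\ep$ every admissible convex $K$ has $T(K)<T(\Om)$.
\end{proof}

\end{document}
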